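\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\title{\textbf{Mean Field Games versus Their One-Point Reductions:\\ A Sharp Solvability Criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a forward-backward stochastic differential equation of McKean--Vlasov type can be solved from every initial distribution. We assume that the equation is uniformly well posed once the flow of measures is frozen, as happens for mean field games with affine dynamics and convex costs. Removing the noise and evaluating the coefficients at Dirac masses leaves a boundary value problem for an ordinary differential equation. In dimension one, the stochastic equation is solvable from every initial distribution if and only if this problem is solvable from every initial point. In higher dimension both implications fail. We identify the degree condition which takes their place and prove that it is optimal. We also replace the weak mean-reverting assumption for convex games by a weaker sign condition, which closes the gap between the general and the linear-quadratic existence theorems.
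\end{abstract}

\section{Introduction}

This paper is about the existence of equilibria for Mean Field Games (MFGs for short) with costs of quadratic growth, over a time horizon of arbitrary length. In the probabilistic approach to the theory of \cite{LL,HMC}, an equilibrium is a solution of a Forward--Backward Stochastic Differential Equation (FBSDE) of McKean--Vlasov (MKV) type. Convexity of the costs settles the problem of one player facing a given flow of measures. It does not allow one to match this flow with the law of the player, and even linear-quadratic games may have no equilibrium.

Carmona, Delarue and Lachapelle \cite{CDL} give three sufficient conditions in dimension one. Their Theorem 6.1 treats general FBSDEs with bounded coefficients. Their Theorem 6.2, proved in full and in any dimension in \cite{CD1}, treats convex games. It requires the mean field part of the drift to be bounded and the costs to satisfy a \emph{weak mean-reverting} condition such as $x\,\partial_xg(0,\delta_x)\ge0$. Their Theorem 3.1 treats linear-quadratic games, for which an unbounded drift and a weaker sign condition are allowed. The discrepancy between the last two results is pointed out in both \cite{CDL} and \cite{CD1}.

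The book \cite{CDbook} contains a systematic account of these theorems, and \cite{CD2} extends the first one. Other global results rest on monotonicity in the measure argument \cite{Ahuja,MM}, on smallness of the interaction \cite{BTWY}, on growth conditions which leave out some linear-quadratic models \cite{Lacker}, or on coefficients which are bounded in the state \cite{HS}. All these conditions are only sufficient. To our knowledge, exact conditions are available only for explicit examples and for linear-quadratic models, where the question is one of invertibility; see \cite{BSYY} and, recently, \cite{FMP}.

Our purpose is to give an exact condition for nonlinear models. We associate with the FBSDE a deterministic boundary value problem, in which the whole population sits at one point, and its shooting map $\Psi:\R^d\to\R^d$. Theorem \ref{th:main} states that \emph{in dimension one, the FBSDE is solvable from every initial distribution if and only if $\Psi$ is onto}. In any dimension, it gives a condition on the Brouwer degree of $\Psi$ which implies solvability, and which is equivalent to solvability under all bounded shifts of the initial state. No monotonicity in the measure, mean reversion or smallness is required.

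The set-up and the theorem are in Section \ref{se:setup}. In Section \ref{se:examples} we show by examples that the one-dimensional statement is false in higher dimension, and that neither our sufficient condition nor our necessary condition on $\Psi$ can be improved. The general proofs are in Section \ref{se:general}. There we also obtain explicit sign conditions (Theorem \ref{th:sign}) which contain Theorem 6.2 and the existence part of Theorem 3.1 of \cite{CDL}. We allow costs which are convex only up to a Lipschitz term, and we treat the control of MKV dynamics. As in \cite{CDL}, the volatility is constant and there is no common noise. We make no claim about uniqueness.

Several of our tools are borrowed. Decoupling fields and their stability come from \cite{Delarue}; see also \cite{MWZZ}. That convexity controls the variance of the state, leaving only its mean to be estimated, is observed in \cite{CDL,CD1}. The comparison of the Leray--Schauder degree of a boundary value problem with the degree of a shooting map is classical \cite{KZ}. Robustness of zeros under perturbation is studied in \cite{FMV} and, through extension problems, in \cite{FK}. The new step is Proposition \ref{pr:cont}, which carries the degree of the deterministic problem over to the stochastic one.

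\section{Forward-Backward Systems with Mean Field Interactions}
\label{se:setup}

The filtration $(\cF_t)_{0\le t\le T}$ is generated by a Wiener process $W$ and an independent $\sigma$-field $\cF_0$, rich enough to carry any initial law. The volatility $\sigma$ is a constant matrix with $d$ rows, possibly zero. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, and $\cP_2$ for the probability measures with a finite second moment, equipped with the Wasserstein distance $W_2$. For $\mu\in\cP_2$ we denote by $\bar\mu$ the mean, by $M_2(\mu)^2$ the second moment, and by $\sd(\mu)^2=M_2(\mu)^2-|\bar\mu|^2$ the variance. The constant $C$ may change from line to line.

Given $\xi\in L^2(\cF_0;\R^d)$, we look for an adapted square integrable solution of
\begin{equation}\label{eq:mkv}
\begin{aligned}
dX_t&=B\bigl(t,X_t,Y_t,\cL(X_t,Y_t)\bigr)dt+\sigma dW_t,& X_0&=\xi,\\
dY_t&=-F\bigl(t,X_t,Y_t,\cL(X_t,Y_t)\bigr)dt+Z_tdW_t,\quad& Y_T&=G\bigl(X_T,\cL(X_T)\bigr),
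\end{aligned}
\end{equation}
with $X_t\in\R^d$ and $Y_t\in\R^p$. Throughout, we assume:

\medskip\noindent
\textbf{(A1)} $B,F,G$ are Borel, bounded on bounded sets, $L$-Lipschitz in $(x,y)$, and continuous in the measure argument.

\subsection{Freezing the Flow of Measures}

We call a system \emph{standard} if it satisfies (A1) and does not depend on the measure. A \emph{$\Lambda$-Lipschitz decoupling field} on $[s,T]$ (an FBSDE value function, in the language of \cite{CDL}) is a Borel function $u(t,x)$, $\Lambda$-Lipschitz in $x$ and bounded at $x=0$, with $u(T,\cdot)=G$ and the following property. From any initial time in $[s,T]$ and any square integrable initial state, the solution of
\[
dX_t=B(t,X_t,u(t,X_t))dt+\sigma dW_t
\]
and the process $Y_t=u(t,X_t)$ solve the backward equation.

The short time theory \cite[Section 1]{Delarue} gives $h_0,\ell>0$, depending only on $L$, such that a standard system is uniquely solvable on $[T-h_0,T]$ and has an $\ell$-Lipschitz decoupling field there. Restarting from the terminal condition $u(s,\cdot)$ gives the usual \emph{continuation rule}: if every Lipschitz decoupling field, on any interval $[s,T]$, is a priori $\Lambda$-Lipschitz, then there is one on $[0,T]$.

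Given a continuous flow $\pi=(\pi_t)_{0\le t\le T}$ in $\cP_2(\R^{d+p})$, with first marginals $\pi^1_t$, the \emph{frozen system} is the standard system with coefficients $B(t,x,y,\pi_t)$, $F(t,x,y,\pi_t)$ and $G(x,\pi^1_T)$. Our structural assumption is:

\medskip\noindent
\textbf{(A2)} There is $\Lambda$ such that every frozen system has a $\Lambda$-Lipschitz decoupling field on $[0,T]$.

\medskip\noindent
It concerns standard FBSDEs only. We shall see that it holds in the settings of Theorems 3.1, 6.1 and 6.2 of \cite{CDL}. We use it through the following form of a known stability estimate.

\begin{lemma}\label{le:stab}
Let a standard system have a $\Lambda$-Lipschitz decoupling field $u$ on $[s,T]$, and let $(X,Y)$ be the corresponding solution with $X_s=\eta$. Let $X',Y'$ be adapted and bounded in $L^2$, with
\begin{align*}
X'_t&=X'_s+\int_s^tB(r,X'_r,Y'_r)dr+\sigma(W_t-W_s)+\rho_t,\\
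Y'_t&=\E\Bigl[G(X'_T)+\int_t^TF(r,X'_r,Y'_r)dr\,\Big|\,\cF_t\Bigr]+\rho'_t,
\end{align*}
where $\|\rho_t\|_2+\|\rho'_t\|_2\le\varepsilon$ for $t\in[s,T]$. Then, with $C=C(L,\Lambda,T)$,
\[
\|X_t-X'_t\|_2+\|Y_t-Y'_t\|_2\le C\bigl(\|\eta-X'_s\|_2+\varepsilon\bigr),\qquad t\in[s,T].
\]
In particular, the system is uniquely solvable.
\end{lemma}

\begin{proof}
Set $D(t)=\|Y'_t-u(t,X'_t)\|_2$, so that $D(T)\le\varepsilon$. On an interval $[t_0,t_1]$ of length at most $h$, compare $(X',Y')$ with the solution started from $(t_0,X'_{t_0})$. Let $\Delta_X,\Delta_Y$ be the suprema over this interval of the $L^2$ distances between the components, and let $\Delta=\Delta_X+\Delta_Y$. Subtracting the equations gives
\[
\Delta_X\le Lh\Delta+2\varepsilon,\qquad \Delta_Y\le D(t_1)+\Lambda\Delta_X+Lh\Delta+2\varepsilon .
\]
If $(2+\Lambda)Lh\le1/2$, then $D(t_0)\le\Delta\le2D(t_1)+4(2+\Lambda)\varepsilon$. Finitely many steps yield $D\le C\varepsilon$ on $[s,T]$. Thus $X'$ solves the same forward equation as $X$ up to an error $C\varepsilon$, and Gronwall's lemma concludes.
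\end{proof}

\subsection{Concentrating the Population at One Point}

For $\theta=(x,y)$, set
\[
B^\circ(t,\theta)=B(t,\theta,\delta_\theta),\qquad F^\circ(t,\theta)=F(t,\theta,\delta_\theta),\qquad G^\circ(x)=G(x,\delta_x).
\]
The \emph{one-point problem} is the system
\begin{equation}\label{eq:ode}
\dot x_t=B^\circ(t,x_t,y_t),\qquad \dot y_t=-F^\circ(t,x_t,y_t),\qquad y_T=G^\circ(x_T),
\end{equation}
with $x_0$ prescribed. We write $\theta\oplus\nu$ for the translate of a measure $\nu$ by $\theta$, and we shall often assume:

\medskip\noindent
\textbf{(A3)} $B^\circ$ and $F^\circ$ are Lipschitz in $\theta$, uniformly in $t$. For each $v>0$, the differences
\[
B(t,\theta,\theta\oplus\nu)-B^\circ(t,\theta),\qquad F(t,\theta,\theta\oplus\nu)-F^\circ(t,\theta),\qquad G(x,x\oplus\nu^1)-G^\circ(x)
\]
are bounded, uniformly in $t$, in $\theta$, and in the centered measures $\nu$ with $M_2(\nu)\le v$.

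\medskip\noindent
This holds as soon as the coefficients are uniformly Lipschitz in the measure. Under (A3), we solve \eqref{eq:ode} backward from $x_T=z$ and define the continuous \emph{shooting map} by $\Psi(z)=x_0$. The one-point problem is solvable from every initial point exactly when $\Psi$ is onto. We say that the range of $\Psi$ is \emph{coarsely dense} if the distance to it is bounded on $\R^d$. Our criterion is:

\medskip\noindent
\textbf{(D)} For every $R>0$ there is a bounded open set $U\subset\R^d$ such that $|\Psi|\ge R$ on $\partial U$ and $\deg(\Psi,U,0)\ne0$.

\medskip\noindent
Condition (D) implies that $\Psi$ is onto, and it is not affected by bounded perturbations of $\Psi$. It holds if $\Psi$ is proper with nonzero degree, hence, by Borsuk's theorem, if $\Psi$ is proper and odd. The next lemma is a version of Hopf's extension theorem.

\begin{lemma}\label{le:hopf}
Let $\Psi:\R^d\to\R^d$ be continuous. If $d=1$, (D) holds if and only if $\Psi$ is onto. In any dimension, if (D) fails, then for every $R>0$ there is a bounded continuous $k:\R^d\to\R^d$ with $|\Psi-k|\ge R$ everywhere.
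\end{lemma}

\begin{proof}
Let $d=1$. If $\Psi$ is onto, take for $U$ the interval between two points where $\Psi=\pm R$. Otherwise $\Psi$ is bounded on one side, (D) fails, and a constant $k$ will do.

Let $d\ge2$. We may take $R$ so large that $\deg(\Psi,U,0)=0$ for every bounded open $U$ with $|\Psi|\ge R$ on $\partial U$. Choose a locally finite triangulation of $\R^d$ such that $\Psi$ oscillates by at most $1$ on each simplex. Call a $d$-simplex \emph{bad} if it meets $\{|\Psi|\le R\}$. It is enough to redefine $\Psi$ continuously on the bad simplices, with values in $A=\{R\le|w|\le R+1\}$, leaving it unchanged on the others.

Where the bad simplices meet the others, $\Psi$ already takes values in $A$. Since $A$ is homotopy equivalent to $S^{d-1}$, these values extend to the $(d-1)$-skeleton of the bad simplices. Let $c(\tau)$ be the degree of the extension on the boundary of a bad simplex $\tau$. We can fill in $\tau$ if $c(\tau)=0$. Join two bad simplices by an edge when they share a $(d-1)$-face. Changing the extension inside that face transfers any prescribed integer from one simplex to the other.

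Choose a rooted spanning tree in each component of this graph. For a finite component, let $U$ be the interior of the union of its simplices. Then $\partial U$ lies in simplices which are not bad, so that $\sum c(\tau)=\deg(\Psi,U,0)=0$. Transfers toward the root cancel all the $c(\tau)$. In an infinite component, first let each vertex with finitely many descendants pass its integer to its parent, starting from the leaves. Then, starting from the root, let each remaining vertex pass its integer to a child with infinitely many descendants. Each face is changed at most once, and all the $c(\tau)$ vanish.
\end{proof}

\subsection{The Solvability Criterion}

\begin{theorem}\label{th:main}
Assume (A1)--(A3).
\begin{enumerate}
\item[(i)] If (D) holds, then \eqref{eq:mkv} is solvable for every $\xi$. More precisely, (D) holds if and only if, for every $\xi$ and every bounded continuous $k:\R^d\to\R^d$, the system is solvable with the initial condition $X_0=\xi+k(\E X_T)$.
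\item[(ii)] Every solution satisfies $|\Psi(\E X_T)-\E X_0|\le C$, where $C$ depends on $X_0$ only through its variance. Hence, if \eqref{eq:mkv} is solvable for every deterministic $\xi$, the range of $\Psi$ is coarsely dense.
\item[(iii)] Suppose that $d=1$, or that $\Psi$ differs from a linear map by a bounded function. Then the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{eq:mkv} is solvable for every $\xi$;
\item[(b)] \eqref{eq:mkv} is solvable for every deterministic $\xi$;
\item[(c)] the one-point problem \eqref{eq:ode} is solvable from every initial point.
\end{enumerate}
\end{enumerate}
\end{theorem}

So, in dimension one and within the class (A1)--(A3), solvability from all initial laws depends neither on the noise nor on the values of the coefficients away from Dirac masses. The proof is given in Subsection \ref{ss:fbsde}.

\section{Some Explicit Examples}
\label{se:examples}

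In this section $\sigma\ne0$, the state follows $dX_t=\alpha_tdt+\sigma dW_t$, the running cost is $|\alpha|^2/2$, and the terminal cost is $g(x,\mu)$. The adjoint system is \eqref{eq:mkv} with $B=-y$, $F=0$ and $G=\partial_xg$, so that
\begin{equation}\label{eq:psi}
\Psi(z)=z+T\,\partial_xg(z,\delta_z).
\end{equation}

\subsection{Terminal Costs Which Are Linear in the State}

Let $\Gamma:\R^d\times[0,\infty)\to\R^d$ be continuous, with $\Gamma(z,v)-\Gamma(z,0)$ bounded when $v$ is bounded. Take
\[
g(x,\mu)=T^{-1}\bigl\langle x,\Gamma(\bar\mu,\sd(\mu))-\bar\mu\bigr\rangle .
\]
Then (A1)--(A3) hold with constant decoupling fields, and $\Psi=\Gamma(\cdot,0)$. For any solution, $Y$ is constant and $X_T$ is a translate of $\xi+\sigma W_T$. With $v_0^2=T|\sigma|^2$, equilibria therefore correspond to the roots $z=\E X_T$ of
\begin{equation}\label{eq:root}
\Gamma(z,v)=\E\xi,\qquad v^2=\Var(\xi)+v_0^2 .
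\end{equation}
This is enough to show that parts (i) and (ii) of Theorem \ref{th:main} say all that can be deduced from $\Psi$ about solvability from every initial law.

\begin{proposition}\label{pr:optimal}
Let $\Psi:\R^d\to\R^d$ be continuous.
\begin{enumerate}
\item[(i)] If (D) fails, there is a game of the above form with shooting map $\Psi$ and no equilibrium for $\xi=0$.
\item[(ii)] If the range of $\Psi$ is coarsely dense, there is a game of the above form with shooting map $\Psi$ and an equilibrium for every $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Gamma(z,v)=\Psi(z)-\min(1,v/v_0)k(z)$ with $k$ bounded and continuous. Then \eqref{eq:root} reads $\Psi(z)-k(z)=\E\xi$, and (i) follows from Lemma \ref{le:hopf}.

For (ii), suppose that every point is within distance $C$ of the range. Choose a maximal family $(z_j)$ whose images are at mutual distance at least $1$. It has no accumulation point, so there is a locally finite family of disjoint closed balls centered at the $z_j$ on which $|\Psi-\Psi(z_j)|\le1$. Keeping its boundary values, redefine $\Psi$ in the $j$-th ball as a continuous map onto the closed ball with center $\Psi(z_j)$ and radius $C+1$. The new map is onto, and it has the form $\Psi-k$.
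\end{proof}

\noindent\textbf{The case $d\ge2$.} The equivalence in Theorem \ref{th:main}(iii) fails in both directions, even for coefficients which are Lipschitz in all the variables. Identify $\R^2$ with $\mathbb C$ and let $q(w)=w^2/|w|$, with $q(0)=0$. This Lipschitz map preserves the modulus and sends the closed upper half-plane onto $\mathbb C$. If
\[
\Gamma(z,v)=q\bigl(z_1+i(|z_2|+v)\bigr),
\]
then $\Psi$ is onto, but \eqref{eq:root} has no root when $\E\xi=0$, however small the noise. If
\[
\Gamma(z,v)=q\bigl(z_1+i(|z_2|+(v_0-v)^+)\bigr),
\]
then $\Psi$ omits $0$, but \eqref{eq:root} has a root for every $\xi$. For $d>2$, let $\Gamma$ act as the identity on the other coordinates.

\subsection{A Terminal Cost Which Splits the Population}

The uniformity in (A2) cannot be dropped, even when $d=1$. Take
\[
g(x,\mu)=-\kappa v\sqrt{(x-\bar\mu)^2+v^2},\qquad v=\sd(\mu),\qquad \kappa T>2 .
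\]
The function $\partial_xg$ is homogeneous of degree one in $(x-\bar\mu,v)$ and smooth away from the origin. It is thus Lipschitz in $(x,\mu)$, and (A1) and (A3) hold. Moreover $\Psi(z)=z$. For fixed $\mu$, the derivatives of $g$ are bounded, and the Hopf--Cole formula
\[
u(t,x)=-\sigma^2\partial_x\log\E\exp\bigl(-g(x+\sigma W_{T-t},\mu)/\sigma^2\bigr)
\]
gives a Lipschitz decoupling field, with a constant depending on $\mu$.

Yet there is no solution from any deterministic point $x_0$. Indeed, let $\mu=\cL(X_T)$ for such a solution. By the formula above, $\mu$ is the law of $x_0+\sigma W_T$ reweighted by $e^{-g/\sigma^2}$. So $v>0$, and $w=X_T-\bar\mu$ has a density proportional to
\[
\exp\Bigl(\frac{(x_0-\bar\mu)w}{\sigma^2T}\Bigr)\exp\Bigl(-\frac1{\sigma^2}\Bigl[\frac{w^2}{2T}-\kappa v\sqrt{w^2+v^2}\Bigr]\Bigr).
\]
As $w$ is centered and the second factor is even, $\bar\mu=x_0$. The density is then increasing in $|w|$ for $w^2\le(\kappa^2T^2-1)v^2$. Comparison with the uniform law gives $v^2=\E w^2\ge(\kappa^2T^2-1)v^2/3>v^2$, a contradiction.

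\section{General Solvability Results}
\label{se:general}

\subsection{Solvability of Forward-Backward Systems of MKV Type}
\label{ss:fbsde}

We assume (A1)--(A2), and we fix $\xi$ and a bounded continuous function $k$. The unknown flow of measures will be split into its mean and its centered part. The centered part stays in a compact set, whatever the input.

\begin{lemma}\label{le:fluct}
Let $\Theta=(X,Y)$ solve a frozen system from a translate of $\xi$, and let $\tilde\Theta=\Theta-\E\Theta$. Set $\Xi=|\xi-\E\xi|+\sup_{t\le T}|\sigma W_t|$. There is $C_0=C_0(L,\Lambda,T,\sigma)$ such that
\[
|\tilde\Theta_t|\le\zeta:=C_0(\Xi+\E\Xi),\qquad \|\tilde\Theta_t-\tilde\Theta_s\|_2\le C_0(1+\|\Xi\|_2)|t-s|^{1/2}.
\]
\end{lemma}

\begin{proof}
The drift of $X$ is $L(1+\Lambda)$-Lipschitz. If $(\hat X,\hat\Xi)$ is an independent copy of $(X,\Xi)$, Gronwall's lemma gives $|X_t-\hat X_t|\le C(\Xi+\hat\Xi)$. Averaging over the copy, we get
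\[
|\varphi(X_t)-\E\varphi(X_t)|\le C\,\mathrm{Lip}(\varphi)(\Xi+\E\Xi)
\]
for every Lipschitz $\varphi$. This gives the first bound, and the same bound for the centered drifts of $X$ and $Y$. The second bound follows for $\tilde X$. For $s<t$, the $L^2$ optimality of conditional expectations gives
\[
\|Y_t-\E[Y_t|\cF_s]\|_2\le\|u(t,X_t)-u(t,\E[X_t|\cF_s])\|_2\le\Lambda\|\tilde X_t-\tilde X_s\|_2 .
\]
Finally, $\E[\tilde Y_t|\cF_s]-\tilde Y_s$ is the conditional expectation of the integral over $[s,t]$ of the centered drift of $Y$.
\end{proof}

Let $K$ be the set of flows $\nu=(\nu_t)$ of centered measures on $\R^{d+p}$ such that, for all $r\ge0$ and $s,t\in[0,T]$,
\[
\int_{|w|>r}|w|^2d\nu_t(w)\le\E[\zeta^2\mathbf 1_{\zeta>r}],\qquad W_2(\nu_t,\nu_s)\le C_0(1+\|\Xi\|_2)|t-s|^{1/2}.
\]
This set contains the constant flow $\delta_0$. It is convex because $W_2^2$ is, and it is compact in $C([0,T];\cP_2)$ by the Arzel\`a--Ascoli theorem. Using the dual of the bounded Lipschitz norm, we regard it as a compact convex subset of a Banach space.

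Let $H$ be the space of absolutely continuous paths $\theta=(x,y)$ in $\R^{d+p}$ with $\dot\theta\in L^2(0,T)$. We identify it with the Banach space $L^2(0,T;\R^{d+p})\times\R^p\times\R^d$ through $\theta\mapsto(\dot\theta,y_T,x_T)$, and we denote the norm by $\|\cdot\|$. The embedding of $H$ into $\mathcal C=C([0,T];\R^{d+p})$ is compact. For a flow $\pi$ and $s\in[0,T]$, define the residual
\[
\cR^s_\pi(\theta)=\bigl(\dot x-\mathbf 1_{[s,T]}B(\cdot,\theta,\pi),\ \dot y+\mathbf 1_{[s,T]}F(\cdot,\theta,\pi),\ y_T-G(x_T,\pi^1_T),\ x_0\bigr)\in H,
\]
and set $\cR_\pi=\cR^0_\pi$. By dominated convergence, $\cR^s_\pi(\theta)-\theta$ is a continuous function of $(s,\pi,\theta)$ when $\theta$ ranges over $\mathcal C$. So these maps are compact perturbations of the identity of $H$, and their Leray--Schauder degree is defined.

\begin{proposition}\label{pr:cont}
Under (A1)--(A2), there is a constant $C_*$ with the following property. Let $O\subset H$ be bounded and open, and let $S$ be a compact perturbation of the identity such that
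\begin{equation}\label{eq:bdry}
\|S(\theta)\|>C_*+\sup_{\nu\in K}\|\cR_{\theta\oplus\nu}(\theta)-S(\theta)\|\quad\text{for }\theta\in\partial O,\qquad\deg(S,O,0)\ne0 .
\end{equation}
Then \eqref{eq:mkv}, with the initial condition $X_0=\xi+k(\E X_T)$, has a solution whose mean path lies in $O$.
\end{proposition}

\begin{proof}
\emph{Step 1: the best response.} For $(\theta,\nu)\in\mathcal C\times K$, let $\pi_t=\theta_t\oplus\nu_t$, and let $\Theta$ solve the frozen system from $\xi+k(x_T)$. Set
\[
M(\theta,\nu)=\E\Theta\in H,\qquad N(\theta,\nu)=(\cL(\tilde\Theta_t))_{0\le t\le T}\in K .
\]
A fixed point of $(M,N)$ is a solution of our problem.

If $(\theta^n,\nu^n)\to(\theta,\nu)$, then $\Theta$ solves the system frozen at $\pi^n$ up to errors which tend to zero, by dominated convergence. Lemma \ref{le:stab} gives $\sup_t\|\Theta^n_t-\Theta_t\|_2\to0$. The expected drifts then converge pointwise and boundedly. Hence $(M,N)$ is continuous from $\mathcal C\times K$ to $H\times K$, and it is compact on bounded subsets of $H\times K$.

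Now take expectations in the frozen system. We have $|\E B(t,\Theta_t,\pi_t)-B(t,M_t,\pi_t)|\le C\,\E\zeta$, and likewise for $F$ and $G$. Therefore
\begin{equation}\label{eq:C1}
\|\cR_\pi(M)\|\le C_1,
\end{equation}
with $C_1$ independent of $(\theta,\nu)$.

\emph{Step 2: shrinking the time interval.} Still with $\pi=\theta\oplus\nu$ and $M=M(\theta,\nu)$, set
\[
h_s(\theta,\nu)=\cR^s_\pi(\theta)-\cR^s_\pi(M),\qquad s\in[0,T].
\]
We claim that there is $C_*\ge C_1$, independent of $(s,\theta,\nu)$, such that
\begin{equation}\label{eq:claim}
h_s(\theta,\nu)=0\quad\Longrightarrow\quad\|\cR_\pi(\theta)\|\le C_* .
\end{equation}
Indeed, if $h_s=0$, then $\theta-M$ is constant on $[0,s]$, and its $x$-component vanishes there. On $[s,T]$, the paths $\theta$ and $M$ have the same residuals, which are bounded by \eqref{eq:C1}. Put the term $-\sigma(W_t-W_s)$ into the error $\rho_t$. Both paths then satisfy the hypothesis of Lemma \ref{le:stab} for the frozen system on $[s,T]$, with $\varepsilon\le C(C_1+|\sigma|)$. So both lie within a bounded $L^2$ distance of the frozen solution started from $(s,x_s)$. Hence $|\theta-M|\le C$ on $[s,T]$, and then on $[0,T]$. This gives $\|\cR_\pi(\theta)-\cR_\pi(M)\|\le C$, and \eqref{eq:claim} follows.

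When $s=T$, the equation $h_T=0$ says that $\theta-M$ is constant with zero $x$-component, and the terminal condition forces the $y$-component to vanish as well. Thus $h_T=0$ if and only if $\theta=M$.

\emph{Step 3: the index.} We use the fixed point index of compact maps on the closed convex set $H\times K$, relative to the open subset $O\times K$; see \cite[Section 11]{Amann}. Consider the two successive compact homotopies
\begin{align*}
(\theta,\nu)&\mapsto\bigl(\theta-(1-\kappa)S(\theta)-\kappa h_0(\theta,\nu),\ (1-\kappa)\delta_0+\kappa N(\theta,\nu)\bigr),&&\kappa\in[0,1],\\
(\theta,\nu)&\mapsto\bigl(\theta-h_s(\theta,\nu),\ N(\theta,\nu)\bigr),&&s\in[0,T].
\end{align*}
A fixed point of the first satisfies $S(\theta)=\kappa[S(\theta)-\cR_\pi(\theta)]+\kappa\cR_\pi(M)$. A fixed point of the second satisfies $\|\cR_\pi(\theta)\|\le C_*$. In both cases \eqref{eq:bdry} excludes $\theta\in\partial O$.

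The initial map takes its values in $H\times\{\delta_0\}$. By the permanence property, its index is $\deg(S,O,0)\ne0$. So the final map has a fixed point, which by Step 2 is a fixed point of $(M,N)$.
\end{proof}

For $\kappa\in[0,1]$ we now write
\[
e_\kappa(\theta)=\bigl(\dot x-\kappa B^\circ(\cdot,\theta),\ \dot y+\kappa F^\circ(\cdot,\theta),\ y_T-\kappa G^\circ(x_T)\bigr),\qquad S_\kappa(\theta)=(e_\kappa(\theta),x_0).
\]

\begin{proof}[Proof of Theorem \ref{th:main}]
By (A3) and Gronwall's lemma, run backward from $T$,
\begin{equation}\label{eq:shoot}
|x_0-\Psi(x_T)|\le C\|e_1(\theta)\|,\qquad\theta\in H .
\end{equation}

We start with (ii). A solution of \eqref{eq:mkv} solves the system frozen at its own law, so Lemma \ref{le:fluct} bounds its variance in terms of that of $X_0$. By (A1) and (A3), its mean path satisfies $\|e_1(\theta)\|\le C$, and \eqref{eq:shoot} gives the result.

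Next, assume (D). By (A3), $\|\cR_{\theta\oplus\nu}(\theta)-S_1(\theta)\|\le C_2$ on $H\times K$. Take $U$ as in (D), and let
\[
O=\{\theta\in H:\ x_T\in U,\ \|\theta\|<\varrho\}.
\]
If $x_T\in\partial U$, then \eqref{eq:shoot} gives $R\le C\|S_1(\theta)\|$, with $C$ independent of $U$. We fix $R$ so large that this implies $\|S_1(\theta)\|>C_*+C_2$. With $U$ now fixed, Gronwall's lemma gives
\begin{equation}\label{eq:apriori}
\|\theta\|\le C_U(1+\|e_\kappa(\theta)\|)\qquad\text{if }x_T\in\overline U,\ \kappa\in[0,1].
\end{equation}
So for $\varrho$ large, $\|S_1\|>C_*+C_2$ on the whole of $\partial O$.

To compute the degree, deform $S_1$ linearly into $(e_1(\theta),\Psi(x_T))$, and then pass through the maps $(e_\kappa(\theta),\Psi(x_T))$ to $(\dot\theta,y_T,\Psi(x_T))$. By \eqref{eq:shoot} and \eqref{eq:apriori}, any zero in $\overline O$ along the way has $\Psi(x_T)=0$ and $\|\theta\|\le C_U<\varrho$. It is therefore not on $\partial O$. The last map is the identity in its first components, whence $\deg(S_1,O,0)=\deg(\Psi,U,0)\ne0$. Proposition \ref{pr:cont} provides a solution.

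If (D) fails, take $k$ from Lemma \ref{le:hopf}, with $R$ larger than the constant of (ii) for zero variance. There is then no solution with $X_0=k(\E X_T)$. This proves (i).

In (iii), a coarsely dense range implies (D). When $d=1$, the range is an interval, hence all of $\R$, and Lemma \ref{le:hopf} applies. In the other case, the linear map must be invertible. Thus (D), surjectivity and coarse density are equivalent, and (iii) follows from (i) and (ii).
\end{proof}

When the noise is non-degenerate, (A2) is stable under bounded perturbations. The proof uses coupling by change of measure, in the manner of \cite{ATW}.

\begin{lemma}\label{le:pert}
Let $\sigma\sigma^\dagger$ be invertible. Consider two standard systems, with Lipschitz constant $L$, whose coefficients differ by at most $c_0$. If the first has a $\Lambda$-Lipschitz decoupling field $u$ on $[0,T]$, then so does the second, with a constant depending only on $L,\Lambda,c_0,T,\sigma$.
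\end{lemma}

\begin{proof}
Let $(B',F',G')$ be the second system. Let $u'$ be a decoupling field for it on $[s,T]$, with best Lipschitz constant $\Lambda'<\infty$. By the continuation rule, it suffices to bound $\Lambda'$. Below, $C$ does not depend on $\Lambda'$, $s$ or $h$.

Lemma \ref{le:stab} gives $|u'-u|\le C$. So each of the functions $u'$, $b(t,x)=B'(t,x,u'(t,x))$ and $\varphi(t,x)=F'(t,x,u'(t,x))$ varies by at most $C(1+|x-x'|)$ between $x$ and $x'$.

Fix $h\le\min(h_0,1)$. For $t\ge T-h$, $u'(t,\cdot)$ is $\ell$-Lipschitz. For $s\le t\le T-h$, let $X$ start from $(t,x)$, and set
\[
Q=u'(t+h,X_{t+h})+\int_t^{t+h}\varphi(r,X_r)dr .
\]
Then $\E Q=u'(t,x)$. Comparison with an independent copy, as in Lemma \ref{le:fluct}, gives $\Var(Q)\le C$.

For $w\in\R^d$, put $X^w_r=X_r+(1-(r-t)/h)w$. Then $dX^w_r=b(r,X^w_r)dr+\sigma(dW_r-\beta_rdr)$, where
\[
\beta_r=\sigma^\dagger(\sigma\sigma^\dagger)^{-1}\bigl[b(r,X^w_r)-b(r,X_r)+w/h\bigr],\qquad|\beta_r|\le\beta_*:=C|w|(1+\Lambda'+1/h).
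\]
Under the corresponding Girsanov density $\mathcal E$, the process $X^w$ has the law of the solution started from $(t,x+w)$. Since $X^w_{t+h}=X_{t+h}$,
\begin{align*}
|u'(t,x+w)-u'(t,x)|&\le\bigl|\E[(\mathcal E-1)(Q-\E Q)]\bigr|+Ch(1+\Lambda')|w|\\
&\le C\bigl(e^{h\beta_*^2}-1\bigr)^{1/2}+Ch(1+\Lambda')|w| .
\end{align*}
Dividing by $|w|$ and letting $w\to0$, we get $\Lambda'\le\ell+C\sqrt h\,(1+\Lambda'+1/h)$. It remains to choose $C\sqrt h\le1/2$.
\end{proof}

\begin{remark}
If $B,F,G$ are bounded and Lipschitz and $\sigma\sigma^\dagger$ is invertible, comparison with the zero system gives (A2), and $\Psi(z)-z$ is bounded. Theorem \ref{th:main} thus contains Theorem 6.1 of \cite{CDL}.
\end{remark}

\subsection{Solvability of Mean Field Games}

Given a flow $(\mu_t)$, a player minimizes $\E[\int_0^Tf(t,X_t,\mu_t,\alpha_t)dt+g(X_T,\mu_T)]$ over square integrable progressively measurable controls with values in a Euclidean space, subject to
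\[
dX_t=[b_0(t,\mu_t)+b_1(t)X_t+b_2(t)\alpha_t]dt+\sigma dW_t,\qquad X_0=\xi .
\]
An equilibrium is an optimal control for which $\cL(X_t)=\mu_t$ for all $t$. All the data are Borel, and we assume:

\medskip\noindent
\textbf{(B1)} $b_1$, $b_2$ and $b_0(\cdot,\delta_0)$ are bounded, and $b_0$ is Lipschitz in $\mu$, uniformly in $t$.

\medskip\noindent
\textbf{(B2)} $f=f_0(t,x,\mu,\alpha)+f_1(t,x,\mu)$ and $g=g_0+g_1$, where the four functions have uniformly Lipschitz gradients in $(x,\alpha)$. The function $g_0$ is convex in $x$, and $f_0-\lambda|\alpha|^2$ is convex in $(x,\alpha)$ for some $\lambda>0$. Either $f_1=g_1=0$, or $\sigma\sigma^\dagger$ is invertible and $\partial_xf_1,\partial_xg_1$ are bounded. Finally, $f$, $g$ and their gradients are bounded on bounded sets, and the gradients are continuous in $\mu$.

\medskip\noindent
The minimizer $\hat\alpha(t,x,\mu,y)$ of the Hamiltonian is the unique root of $b_2^\dagger y+\partial_\alpha f=0$. By strong convexity, it is Lipschitz in $(x,y)$ and bounded on bounded sets. Also,
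\begin{equation}\label{eq:alpha}
|\hat\alpha(t,x,\mu,y)-\hat\alpha(t,x,\mu',y)|\le(2\lambda)^{-1}|\partial_\alpha f(t,x,\mu,\alpha)-\partial_\alpha f(t,x,\mu',\alpha)|
\end{equation}
with $\alpha=\hat\alpha(t,x,\mu',y)$. The adjoint system is \eqref{eq:mkv} with
\[
B=b_0+b_1x+b_2\hat\alpha,\qquad F=b_1^\dagger y+\partial_xf(t,x,\mu,\hat\alpha),\qquad G=\partial_xg .
\]

\begin{theorem}\label{th:mfg}
Under (B1)--(B2), the adjoint system satisfies (A1)--(A2), and its solutions are exactly the equilibria. If the gradients of $f$ and $g$ are uniformly Lipschitz in $\mu$, then (A3) holds as well. In that case the game has an equilibrium for every $\xi$ as soon as (D) holds. When $d=1$, it has an equilibrium for every $\xi$ if and only if $\Psi$ is onto.
\end{theorem}

For instance, the one-dimensional games of Section \ref{se:examples}, with $g$ convex in $x$ and $\partial_xg$ Lipschitz, have equilibria from all initial laws exactly when \eqref{eq:psi} is unbounded both above and below.

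\begin{proof}
Properties (A1) and (A3) follow from \eqref{eq:alpha}. By Lemma \ref{le:pert}, it suffices to check (A2) when $f_1=g_1=0$, and we recall the argument of \cite{CD1}. Let $\delta$ denote the difference between two frozen solutions started from $(t,x)$ and $(t,x')$. It\^o's formula for $\langle\delta X,\delta Y\rangle$ and convexity give the first of the inequalities
\[
2\lambda\,\E\int_t^T|\delta\alpha_r|^2dr\le\langle\delta x,\delta Y_t\rangle,\qquad|\delta Y_t|^2\le C\Bigl(|\delta x|^2+\E\int_t^T|\delta\alpha_r|^2dr\Bigr),
\]
and Gronwall's lemma gives the second. So $|\delta Y_t|\le C|\delta x|$ independently of the flow, and the continuation rule yields (A2).

It remains to prove that, for a given flow, the frozen solution gives the unique optimal control. Let $V(t,x)$ be its cost when started from $(t,x)$. Suppose that $\partial_xV(t_1,\cdot)=u(t_1,\cdot)$, which is true for $t_1=T$. Let $(X,Y,\alpha)$ be the frozen solution from $(t_0,\eta)$, and let $(X',\alpha')$ be any controlled state from $(t_0,\eta')$. Expand $V(t_1,\cdot)$ and $f$ to first order, and apply It\^o's formula to $\langle X'-X,Y\rangle$. The first order terms reduce to $\E\langle Y_{t_0},\eta'-\eta\rangle$. The remainders are at least $\lambda\E\int_{t_0}^{t_1}|\alpha'-\alpha|^2dt-C\sup_t\E|X'_t-X_t|^2$, and
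\[
\sup_{t_0\le t\le t_1}\E|X'_t-X_t|^2\le C\,\E|\eta'-\eta|^2+C(t_1-t_0)\,\E\int_{t_0}^{t_1}|\alpha'-\alpha|^2dt .
\]
Thus, if $t_1-t_0$ is smaller than a fixed constant,
\begin{multline*}
\E\Bigl[V(t_1,X'_{t_1})+\int_{t_0}^{t_1}f(t,X'_t,\mu_t,\alpha'_t)dt\Bigr]\\
\ge\E\Bigl[V(t_0,\eta)+\langle u(t_0,\eta),\eta'-\eta\rangle-C|\eta'-\eta|^2+\frac\lambda2\int_{t_0}^{t_1}|\alpha'-\alpha|^2dt\Bigr].
\end{multline*}
Apply this to the frozen solutions from two deterministic points, in both orders. It gives $\partial_xV(t_0,\cdot)=u(t_0,\cdot)$, so the argument can be iterated down to time $0$. Taking $\eta=\eta'=X'_{t_0}$ on each interval and summing proves optimality and uniqueness. The last assertions follow from Theorem \ref{th:main}.
\end{proof}

In Theorem 6.2 of \cite{CDL}, only the costs, and not their gradients, are locally Lipschitz in $\mu$. The shooting map need not be defined in this generality, but Proposition \ref{pr:cont} still applies. We introduce:

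\medskip\noindent
\textbf{(B3)} The increments of $f$ and $g$ between $\mu$ and $\mu'$ are at most $L\,R\,W_2(\mu,\mu')$, where $R=1+|x|+|\alpha|+M_2(\mu)+M_2(\mu')$ (without $\alpha$ in the case of $g$).

\medskip\noindent
\textbf{(B4)} There are $c>0$ and a bounded Borel scalar function $a(t,x)$ such that, for every $\varepsilon>0$ and some $C_\varepsilon$,
\begin{align*}
|b_0(t,\delta_x)-a(t,x)x|&\le\varepsilon|x|+C_\varepsilon,\\
\langle x,\partial_xf(t,x,\delta_x,\alpha)\rangle+\langle\alpha,\partial_\alpha f(t,x,\delta_x,\alpha)\rangle&\ge c|\alpha|^2-\varepsilon|x|^2-C_\varepsilon,\\
\langle x,\partial_xg(x,\delta_x)\rangle&\ge-\varepsilon|x|^2-C_\varepsilon .
\end{align*}

\begin{theorem}\label{th:sign}
Under (B1)--(B4), in any dimension, the game has an equilibrium for every $\xi$.
\end{theorem}

When $d=1$, the first line of (B4) follows from (B1), so no condition on the size of $b_0$ remains. The other two lines involve the costs at $(x,\delta_x)$, whereas weak mean reversion involves them at $(0,\delta_x)$. Under convexity,
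\[
\langle x,\partial_xg(x,\delta_x)\rangle\ge\langle x,\partial_xg(0,\delta_x)\rangle,
\]
and the left side of the second line is at least $2\lambda|\alpha|^2+\langle(x,\alpha),\nabla f(t,0,\delta_x,0)\rangle$. Hence the hypotheses of \cite[Theorem 6.2]{CDL}, and the assumptions (A.1--7) of \cite{CD1}, imply (B4).

For the linear-quadratic costs $f=\frac12n_t\alpha^2+\frac12(m_tx+\bar m_t\bar\mu)^2$ and $g=\frac12(qx+\bar q\bar\mu)^2$, (B4) reads $m_t(m_t+\bar m_t)\ge0$ and $q(q+\bar q)\ge0$. These are exactly the conditions of \cite[Theorem 3.1]{CDL}.

\begin{proof}
We first estimate the gradients in $\mu$. The function $\phi=f(t,\cdot,\mu,\cdot)-f(t,\cdot,\mu',\cdot)$ has a Lipschitz gradient. It is bounded by $3LR\,W_2(\mu,\mu')$ within distance $h\le R$ of $(x,\alpha)$. Taylor's formula gives $h|\nabla\phi(x,\alpha)|\le CR\,W_2(\mu,\mu')+Ch^2$. Since $W_2(\mu,\mu')\le R$, we may choose $h^2=R\,W_2(\mu,\mu')$, and we get
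\[
|\nabla\phi(x,\alpha)|\le C\bigl(R\,W_2(\mu,\mu')\bigr)^{1/2}.
\]
The same holds for $g$. With \eqref{eq:alpha}, this shows that the gradients and $\hat\alpha$ grow at most linearly, and that
\begin{equation}\label{eq:sqrt}
\sup_{\nu\in K}\|\cR_{\theta\oplus\nu}(\theta)-S_1(\theta)\|\le C(1+\|\theta\|)^{1/2}.
\end{equation}

Now fix $\theta\in H$ and $\kappa\in[0,1]$. Write $e_\kappa(\theta)=(e^1,e^2,e^3)$ and
\[
r=1+\|S_\kappa(\theta)\|,\qquad\alpha_t=\hat\alpha(t,x_t,\delta_{x_t},y_t),\qquad w_t=\exp\Bigl(-\kappa\int_0^ta(s,x_s)ds\Bigr).
\]
The weight $w$ is bounded above and away from zero. Since $b_2^\dagger y_t=-\partial_\alpha f$,
\[
\frac d{dt}\bigl[w\langle x,y\rangle\bigr]=w\Bigl[\kappa\langle b_0(t,\delta_x)-ax,y\rangle-\kappa\bigl(\langle x,\partial_xf\rangle+\langle\alpha,\partial_\alpha f\rangle\bigr)+\langle e^1,y\rangle+\langle x,e^2\rangle\Bigr].
\]
Integrate over $[0,T]$, and use (B4), $y_T=\kappa G^\circ(x_T)+e^3$ and $|x_0|\le r$. We obtain, with $C$ independent of $\varepsilon$,
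\[
\kappa\int_0^T|\alpha_t|^2dt\le C\bigl(r\|\theta\|+\varepsilon\|\theta\|^2+C_\varepsilon(1+\|\theta\|)\bigr).
\]
On the other hand, Gronwall's lemma, run forward for $x$ and then backward for $y$, gives
\[
\|\theta\|^2\le C\Bigl(r^2+\kappa^2\int_0^T|\alpha_t|^2dt\Bigr).
\]
Since $\kappa^2\le\kappa$, choosing $\varepsilon$ small yields
\[
\|\theta\|\le C(1+\|S_\kappa(\theta)\|),\qquad\theta\in H,\ \kappa\in[0,1].
\]
On a large ball $O$, the map $S_1$ therefore has the same degree as the linear isomorphism $S_0$, namely $\pm1$. The same inequality and \eqref{eq:sqrt} give \eqref{eq:bdry} on $\partial O$. We conclude by Proposition \ref{pr:cont} with $k=0$ and by Theorem \ref{th:mfg}.
\end{proof}

\subsection{Solvability of the Adjoint System for Controlled MKV Dynamics}

Finally, let the interaction be through the mean $x'$. Take the drift $b(t,x,x',\alpha)=b_0(t)+b_1(t)x+b_2(t)\alpha+b_3(t)x'$, with bounded coefficients. Let $f(t,x,x',\alpha)$ and $g(x,x')$ satisfy (B2), with $x'$ in place of $\mu$, and have uniformly Lipschitz gradients in $(x,x',\alpha)$. We do not assume convexity in $x'$.

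The adjoint system of the MKV control problem \cite{AD} is obtained from that of the game by adding to $F$ and $G$, respectively,
\[
b_3^\dagger(t)\E Y_t+\E\,\partial_{x'}f(t,X_t,\E X_t,\hat\alpha_t)\qquad\text{and}\qquad\E\,\partial_{x'}g(X_T,\E X_T).
\]
These terms are Lipschitz functions of the law. Once frozen, they are gradients of costs which are linear in $x$, so the proof of (A2) is unchanged. Thus (A1)--(A3) hold. The one-point problem is now the Pontryagin system of the deterministic control problem with drift $b(t,x,x,\alpha)$ and costs $f(t,x,x,\alpha)$ and $g(x,x)$. Theorem \ref{th:main} gives:

\begin{corollary}
This adjoint system is solvable for every $\xi$ if its shooting map satisfies (D). When $d=1$, it is solvable for every $\xi$ if and only if the deterministic control problem has an extremal from every initial point.
\end{corollary}

\begin{remark}
Without joint convexity, these solutions need not be minimizers. The corollary therefore complements, and does not replace, Theorem 6.3 of \cite{CDL}. It does allow the two problems to be compared outside the explicitly solvable cases. Take $d=1$, $\sigma\ne0$, $b=\alpha$, $f=\alpha^2/2$ and $g=rxx'+g_1(x,x')$, where $\nabla g_1$ is bounded and Lipschitz. Up to bounded terms, the shooting map is $(1+rT)z$ for the game and $(1+2rT)z$ for the control problem. The two adjoint systems are thus solvable from every initial law exactly when $1+rT\ne0$ and when $1+2rT\ne0$, respectively. The case $g_1=0$ is computed in \cite[Section 5.1]{CDL}.
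\end{remark}

\end{document}
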